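\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Fold}{Fold}
\numberwithin{equation}{section}

\title[Cantor systems in Lipschitz and $C^1$ maps of the line]{A Cantor dynamical system without neutral orbits is $C^1$ on the line if and only if its entropy is finite and its folds are thin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Cantor dynamical system embeds in a Lipschitz map of $\R$ if and only if its entropy is finite. We also determine which Cantor systems embed in a $C^1$ map of $\R$ without neutral periodic points. In particular, every minimal Cantor homeomorphism of finite entropy is a subsystem of a $C^1$ map of the line. With a H\"older derivative this is possible only when the entropy is zero.
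\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cantor system} $(X,f)$ is a continuous self-map $f$ of a Cantor set $X$. It \emph{embeds} in a map $g\colon\R^k\to\R^k$ when there is a continuous injection $\psi\colon X\to\R^k$ with $g\circ\psi=\psi\circ f$. The subject of this paper is the following problem.

\begin{question}\label{q}
Which Cantor systems embed in a Lipschitz map of the real line? Which ones embed in a continuously differentiable map?
\end{question}

Differentiability alone restricts the dynamics very little. Ciesielski and Jasi\'nski \cite{CJ} embedded the $2$-adic odometer in a differentiable map of $\R$ whose derivative vanishes on the embedded set. Boro\'nski, Kupka and Oprocha \cite{BKO} did the same for all minimal Cantor systems. Gangloff and Oprocha \cite{GO} proved that such an embedding exists precisely when all finite orbits are attracting. As observed in \cite{BKO}, the resulting maps are not $C^1$ for minimal systems, and are not even Lipschitz when the entropy is positive.

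At the other end of the scale there are serious restrictions. An interval map of class $C^r$, $r>1$, has a symbolic extension \cite{DM}; see \cite{LY} for higher dimensions. Particular $C^1$ maps without symbolic extensions were built in \cite{DN,Bu}. The realization results that we know on the line concern special families: one-sided subshifts embed in piecewise affine maps, and odometers and related systems of zero entropy occur in unimodal maps \cite{BKS,CRL}. The relation between entropy and Lipschitz constants of abstract metrics is studied in \cite{RR} for toral and expansive maps.

A Lipschitz map has finite entropy on every compact invariant set. Our first result is the converse. It needs no assumption on periodic points, expansiveness or injectivity.

\begin{theorem}\label{thm.lip}
A Cantor system embeds in a Lipschitz map of $\R$ if and only if its topological entropy is finite.
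\end{theorem}

Two more obstructions appear in the class $C^1$. As in \cite{GO}, a finite orbit $p$ is \emph{attracting} if it has a clopen neighborhood $U$ with $f(U)\subset U$ and $\bigcap_n f^n(U)=p$. We call it \emph{repelling} if it has a neighborhood which contains the forward orbit of no point outside $p$. The \emph{fold set} $\Fold(f)$ is the closed set of points having no neighborhood on which $f$ is injective. A closed set is \emph{thin} if it is null for every invariant probability measure which gives no mass to attracting finite orbits. A periodic point of a map of $\R$ is \emph{neutral} if its multiplier is $\pm1$.

\begin{theorem}\label{thm.main}
A Cantor system $(X,f)$ embeds in a $C^1$ map of $\R$, with no neutral periodic point in the embedded set, if and only if:
\begin{enumerate}[(i)]
\item its topological entropy is finite;
\item each of its finite orbits is attracting or repelling;
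\item the set $\Fold(f)$ is thin.
\end{enumerate}
Conditions (i) and (iii) are necessary for every embedding in a $C^1$ map of $\R$.
\end{theorem}

This settles Question~\ref{q} for every system satisfying (ii), which includes the whole class treated in \cite{GO}. We do not classify the $C^1$ embeddings in which neutral periodic points are unavoidable. Since a homeomorphism has no folds, we obtain:

\begin{cor}\label{cor}
A Cantor homeomorphism without periodic points, and in particular a minimal one, embeds in a $C^1$ map of $\R$ if and only if its entropy is finite.
\end{cor}

The regularity here is optimal: with a H\"older derivative the entropy has to be zero (Proposition~\ref{prop.holder}). Applied to a minimal two-sided subshift of positive entropy \cite{Gr}, the corollary gives a $C^1$ map of the line and an ergodic measure of positive entropy on whose support the map is injective. This measure has zero folding entropy and no negative Lyapunov exponent. Hence the inequality bounding entropy by folding entropy minus the sum of the negative exponents, conjectured by Ruelle \cite{Ru2} and proved for $C^{1+\alpha}$ maps in \cite{LW}, fails for $C^1$ maps.

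Condition (iii) does not follow from the others. The product of an odometer with a constant map of a Cantor set has zero entropy and no periodic points, but each of its points is a fold. For the systems of \cite{GO}, this obstruction disappears in dimension two.

\begin{theorem}\label{thm.plane}
A Cantor system whose finite orbits are all attracting embeds in a $C^1$ map of $\R^2$ if and only if its entropy is finite.
\end{theorem}

Section~\ref{sec.codes} introduces codes and markers. In Section~\ref{sec.entropy} we construct a code on which $f$ is Lipschitz and deduce Theorem~\ref{thm.lip}. In Section~\ref{sec.orbits} we choose a critical set and modify the code so that $f$ becomes flat on it. In Section~\ref{sec.proof} we make $f$ locally affine off the critical set, which proves the remaining results.

\section{Zero-dimensional dynamical systems and codes}\label{sec.codes}

In Sections~\ref{sec.codes} and~\ref{sec.entropy}, $(X,d)$ is any zero-dimensional compact metric space and $f\colon X\to X$ is continuous. We write $\N=\{0,1,\dots\}$. A set $K$ is \emph{invariant} if $f(K)\subset K$. All partitions of $X$ are finite and clopen, unless stated otherwise. For a partition $\xi$ we put $\xi^m=\bigvee_{0\le t<m}f^{-t}\xi$. A partition \emph{determines} a function if the function is constant on each of its elements.

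\subsection{Codes and chains of partitions}

\begin{definition}
A \textbf{code} is a continuous map $\beta\colon X\to A^{\N}$, where $A$ is finite. We denote by $D_\beta(x,y)\in\N\cup\{\infty\}$ the length of the longest common prefix of $\beta(x)$ and $\beta(y)$.
\end{definition}

Let $b=2|A|$, identify $A$ with $\{0,2,\dots,b-2\}$, and put $\psi_\beta(x)=\sum_n\beta(x)_nb^{-n}$. Since $\sum_{n\ge1}(b-2)b^{-n}<1$, we have
\begin{equation}\label{eq.real}
b^{-D_\beta(x,y)}\le|\psi_\beta(x)-\psi_\beta(y)|\le b\cdot b^{-D_\beta(x,y)}.
\end{equation}

\begin{definition}
A \textbf{$B$-chain} is a sequence of partitions $(\U_m)_{m\ge0}$ with $\U_0=\{X\}$ such that $\U_{m+1}$ refines both $\U_m$ and $f^{-1}\U_m$, and each element of $\U_m$ contains at most $B$ elements of $\U_{m+1}$.
\end{definition}

Numbering the elements of $\U_{m+1}$ inside each element of $\U_m$ turns a $B$-chain into a code with $B$ letters which satisfies
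\begin{equation}\label{eq.lip}
D_\beta(fx,fy)\ge D_\beta(x,y)-1.
\end{equation}
This code is injective when the mesh of $\U_m$ tends to zero.

Maps will be extended by means of the following classical result \cite{Wh}.

\begin{theorem}[Whitney]\label{thm.whitney}
Let $Z\subset\R^k$ be compact, and let $g\colon Z\to\R$ and $L\colon Z\to\R^k$ be continuous. If $g(v)-g(u)-L(u)\cdot(v-u)=o(|v-u|)$ uniformly for $u,v\in Z$, then $g$ extends to a $C^1$ function on $\R^k$ whose gradient on $Z$ is $L$.
\end{theorem}

\subsection{Markers}

The next lemma is Krieger's marker lemma \cite{Kr}, with the delay that makes it work for noninvertible maps, as in \cite{Do,GO}.

\begin{lemma}\label{lem.marker}
Let $n\ge1$, and let $P$ be a clopen set containing no periodic point of period at most $n$. There are a clopen set $F$ and an integer $R\ge3n$ such that:
\begin{enumerate}[(i)]
\item the visits of any orbit to $F$ are more than $n$ steps apart;
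\item if $f^Rx\in P$, then $f^tx\in F$ for some $t\in[n,3n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $P$ into clopen sets $P_1,\dots,P_m$, $m\ge1$, with $P_i\cap f^{-t}P_i=\emptyset$ for $1\le t\le n$. Given $x$, select times in $m$ rounds. In round $i$, select every $t\ge0$ with $f^tx\in P_i$, unless a time within distance $n$ of $t$ was selected in an earlier round. Selected times are more than $n$ apart, and every visit to $P$ is within distance $n$ of a selected time. Whether $t\ge mn$ is selected depends only on the visits to the sets $P_i$ during $[t-mn,t+mn]$.

Let $F$ be the set of points for which the time $mn$ is selected. It is clopen, and $f^tx\in F$ if and only if $t+mn$ is selected for $x$. Take $R=mn+2n$.
\end{proof}

\section{Systems of finite entropy}\label{sec.entropy}

In this section $f$ has finite entropy $h(f)$. We fix an integer $K$ with $\log K>h(f)$ and put $B=6(2K^6+1)$.

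\subsection{A chain for one partition}

The sequence $(\xi^m)$ is a $|\xi|$-chain. The point of the next lemma is that $B$ does not depend on $\xi$. We write blocks next to markers and treat periodic stretches separately, following the proof of Krieger's embedding theorem \cite{Kr}. There may be too many periodic orbits for that theorem to apply, so their names are stored apart from the rest of the information.

\begin{lemma}\label{lem.one}
For every partition $\xi$ there are a $B$-chain $(\U_m)$, an integer $c$ and a partition $\zeta$ such that, for all $m$, the partition $\U_{m+c}$ refines $\xi^m$ and $\zeta^m$ refines $\U_m$.
\end{lemma}

\begin{proof}
Write $x_t$ for the element of $\xi$ containing $f^tx$. Choose $n$ with $|\xi^{6n}|\le K^{6n}$. Let $P$ be the set of $x$ such that the word $x_{[0,2n)}$ has no period at most $n$. Take $F$ and $R$ from Lemma~\ref{lem.marker}.

\textbf{(1) Aperiodic stretches.} Encode the elements of $\xi^{6n}$ injectively by strings of $n$ digits, numbered from $0$ to $n-1$, over an alphabet of size $K^6$. If $f^tx\in F$ for some $t\in[0,n)$, which is then unique, let $\eta(x)$ consist of digit number $t$ of the word $x_{[t+R-3n,\,t+R+3n)}$, together with a bit telling whether $t=0$. Otherwise let $\eta(x)$ be a blank. By Lemma~\ref{lem.marker}(ii):
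\begin{equation}\label{eq.block}
\text{if } f^Rx\in P,\text{ then }\big(\eta(f^sx)\big)_{0\le s\le3n}\text{ determines }x_{[R,R+4n)}.
\end{equation}

\textbf{(2) Periodic stretches.} By the theorem of Fine and Wilf \cite{FW}, two sequences of periods at most $n$ which share their first $2n-1$ terms are equal. So if $f^Rx\notin P$, the word $x_{[R,R+2n)}$ begins a unique sequence $\omega(x)\in\xi^{\N}$ of period at most $n$. Let $o(x)$ be its orbit under the shift. Choose one sequence in each such orbit. Put $\eta'(x)=2$ if $\omega(x)$ is the chosen one, and $\eta'(x)=1$ if it is not. If $f^Rx\in P$, put $\eta'(x)=0$ and $o(x)=*$. When $\eta'(x)$ and $\eta'(fx)$ are both nonzero, the same theorem shows that $\omega(fx)$ is the shift of $\omega(x)$.

Let $\E$ be the partition defined by $(\eta,\eta')$, so that $|\E|\le B/2$. Put $m_0=4n+1$. We claim the following.
\begin{enumerate}[(a)]
\item On each element of $\E^{m_0}$, either $o\circ f=o$ or $o\circ f$ is constant.
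\item The partition $\E^{m_0}$ and the function $o$ together determine $x_{R+n}$.
\end{enumerate}
For (a): if $\eta'(x)=0$, use \eqref{eq.block}. If $\eta'(fx)=0$, then $o(fx)=*$. In the remaining case $o(fx)=o(x)$. For (b): if $\eta'(f^ix)=0$ for some $i\le n$, apply \eqref{eq.block} to $f^ix$. Otherwise $\omega(x),\dots,\omega(f^nx)$ are successive shifts in the orbit $o(x)$, and $\eta'$ shows which of them is the chosen sequence. This determines $\omega(x)$, and hence $x_{R+n}$.

\textbf{(3) The chain.} Write the values of $o$ and the elements of $\xi$ in binary. Let $e_1,\dots,e_r\colon X\to\{0,1\}$ be the bits of
\[
o(x),\ x_{R+n-1},\ x_{R+n-2},\ \dots,\ x_0,
\]
in this order. Then $e_i\circ f$ is determined by $\E^{m_0}$ and $e_1,\dots,e_i$. For the bits of $o$ this is (a), and for those of $x_{R+n-1}$ it is (b). For any other $x_t$ it holds because $x_{t+1}$ comes earlier in the list.

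Let $\U_m$ be generated by $\E^m$ and the functions $e_i$ with $i\le m-m_0$. By the preceding paragraph, $(\U_m)$ is a $B$-chain. For $c=m_0+r$ the partition $\U_c$ refines $\xi$, so $\U_{m+c}$ refines $\xi^m$. Finally, let $\zeta$ be generated by $\E$ and all the $e_i$.
\end{proof}

\subsection{A chain which separates points}

\begin{theorem}\label{thm.chain}
There is a $B^3$-chain whose mesh tends to zero.
\end{theorem}

\begin{proof}
Choose inductively partitions $\xi_j$ with mesh tending to zero, and let $(\U^j_m)_m$, $c_j$, $\zeta_j$ be given by Lemma~\ref{lem.one} for $\xi_j$. We require that $\xi_{j+1}$ refine $\zeta_j$. Then
\begin{equation}\label{eq.catch}
\U^{j+1}_{m+c_{j+1}}\text{ refines }\U^j_m\quad\text{for all }m.
\end{equation}

We construct $B^3$-chains $\V^j$ and integers $d_j$ with $\V^j_m=\U^j_{m+d_j}$ for all large $m$, starting from $\V^1=\U^1$. Given $\V^j$, take $m_j>m_{j-1}$ so large that this equality holds for $m\ge m_j$ and $\V^j_{m_j}$ refines $\xi_j$. The next chain is started at depth $m_j$ and runs at double speed until it overtakes the present one. By \eqref{eq.catch}, there is $m'>m_j$ such that $\U^{j+1}_{2(m'-m_j)}$ refines $\V^j_{m'}$. Put
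\[
\V^{j+1}_m=\begin{cases}
\V^j_m& m\le m_j,\\
\V^j_m\vee\U^{j+1}_{2(m-m_j)}& m_j\le m\le m',\\
\U^{j+1}_{m+m'-2m_j}& m\ge m'.
\end{cases}
\]
The formulas agree at $m_j$ and at $m'$. In the middle range each element splits into at most $B\cdot B^2$ elements, so $\V^{j+1}$ is a $B^3$-chain. For each $m$ the partitions $\V^j_m$ stabilize as $j\to\infty$. The limit is a $B^3$-chain which refines $\xi_j$ at depth $m_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lip}]
Let $\beta$ be the code of the chain from Theorem~\ref{thm.chain}. By \eqref{eq.real} and \eqref{eq.lip}, the map $\psi_\beta\circ f\circ\psi_\beta^{-1}$ is $b^2$-Lipschitz on $\psi_\beta(X)$. Extend it affinely to the bounded gaps, and by constants to the two unbounded ones.

Conversely, let $g$ be $L$-Lipschitz on a compact invariant set $Z\subset\R^k$, with $L\ge1$. An $\epsilon L^{-n}$-dense subset of $Z$ is $(n,\epsilon)$-spanning, so the entropy on $Z$ is at most $k\log L$.
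\end{proof}

\section{Systems whose finite orbits are attracting or repelling}\label{sec.orbits}

In this section $X$ is a Cantor set, $f$ has finite entropy, and every finite orbit is attracting or repelling. No orbit is both, because $X$ has no isolated points. For each $n$, the periodic points of period at most $n$ form a closed discrete set, so there are finitely many of them.

Let $\mathcal B$ be the union of the basins of the attracting finite orbits. It is open, and $f^{-1}\mathcal B=\mathcal B$. By Poincar\'e recurrence, the part of any invariant measure lying in $\mathcal B$ is carried by those orbits.

\subsection{The critical set}

Let $\mathcal K$ be the family of nonempty closed invariant sets which contain no repelling orbit as a relatively open subset.

\begin{lemma}\label{lem.transversal}
There is a thin closed set which meets every member of $\mathcal K$.
\end{lemma}

\begin{proof}
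We construct clopen sets $X=P_0\supset P_1\supset\cdots$, each meeting every member of $\mathcal K$, such that $\mu(P_n)\le2/n$ for every invariant probability $\mu$ with $\mu(\mathcal B)=0$. Their intersection is the required set. Suppose that $P=P_{n-1}$ is given.

\textbf{(1) Removing repelling points.} Let $z\in P$ belong to a repelling orbit $p$ of period $k\le n$. Take a clopen neighborhood $V\subset P$ of $z$ which contains the $f^k$-orbit of no other point. Put $V'=V\cap f^{-k}V$. We claim that $P\setminus V'$ still meets every $Y\in\mathcal K$.

We may assume that $Y$ meets $V'$. If $Y\cap V'$ contains a point other than $z$, the $f^k$-orbit of that point leaves $V$. Just before doing so it lies in $Y\cap(V\setminus V')$, and the claim holds. Otherwise $Y\cap V'=\{z\}$. Then every point of $Y$ close enough to $p$ is mapped to $z$ within $k$ steps, staying close to $p$ on the way. Such a point belongs to $p$, since $p$ is repelling. So $p$ is relatively open in $Y$, a contradiction.

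After finitely many such removals, we may assume that $P$ contains no repelling point of period at most $n$.

\textbf{(2) Thinning.} Let $W\subset\mathcal B$ be a clopen set containing all attracting orbits of period at most $n$. Apply Lemma~\ref{lem.marker} to $P'=P\setminus W$ to obtain $F$. Let $P''$ be the clopen set of those $x\in P'$ for which one of the following holds:
\begin{itemize}
\item $f^sx\notin P'$ for $1\le s\le n$;
\item for some $t\in[0,n)$, we have $f^tx\in F$ and $f^sx\notin P'$ for $1\le s\le t$.
\end{itemize}
Along any orbit, visits of the first kind are more than $n$ apart, and distinct visits of the second kind correspond to distinct visits to $F$. Hence $\mu(P'')\le2/n$ for every invariant $\mu$.

Every forward orbit which meets $P'$ also meets $P''$. Indeed, if it has no visit of the first kind, it keeps returning to $P'$ with gaps at most $n$. It then visits $F$ at arbitrarily late times. Its last visit to $P'$ up to such a time is of the second kind. We can therefore take $P_n=P''\cup(P\cap W)$.
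\end{proof}

The next statement is a topological counterpart of Ma\~n\'e's theorem on expansion away from critical points \cite{Ma}. Recall that $f$ is \emph{positively expansive} on $\Lambda$, with constant $\epsilon>0$, if $x,y\in\Lambda$ and $d(f^tx,f^ty)<\epsilon$ for all $t\ge0$ imply $x=y$.

\begin{proposition}\label{prop.critical}
If $\Fold(f)$ is thin, there is a thin closed set $C\supset\Fold(f)$ such that $f$ is positively expansive on every closed invariant set disjoint from $C$.
\end{proposition}

\begin{proof}
Let $C$ be the union of $\Fold(f)$ and the set from Lemma~\ref{lem.transversal}. Let $\Lambda$ be closed, invariant and disjoint from $C$.

Any nonempty closed invariant set $Y\subset\Lambda$ contains a relatively open repelling orbit $p$. Take a clopen neighborhood $U$ of $p$ as in the definition of a repelling orbit, with $U\cap Y=p$. Then $(X\setminus U)\cup f^{-1}U$ is a neighborhood of $Y$. An orbit which stays in this neighborhood and enters $U$ never leaves $U$, so it lands on $p$.

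Taking for $Y$ an $\omega$-limit set, we see that every orbit in $\Lambda$ lands on a periodic orbit. Taking for $Y$ a Hausdorff limit of distinct periodic orbits, we see that $\Lambda$ contains only finitely many of them.

Choose $\epsilon$ smaller than the distances between the periodic points of $\Lambda$. Since $\Lambda$ is compact and contains no fold, we may also assume that $fx\neq fy$ whenever $x,y\in\Lambda$ and $0<d(x,y)<\epsilon$. Two orbits in $\Lambda$ which stay $\epsilon$-close eventually coincide, and hence coincide from the start.
\end{proof}

\subsection{Refinement near attracting orbits}

\begin{definition}
A point $z$ is \textbf{flat} for an injective code $\beta$ if $D_\beta(fx,fy)-D_\beta(x,y)\to+\infty$ as $x,y\to z$ with $x\ne y$.
\end{definition}

\begin{lemma}\label{lem.sinks}
There is an injective code satisfying \eqref{eq.lip} such that every attracting finite orbit $q$ has a neighborhood $W_q$ consisting of flat points.
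\end{lemma}

\begin{proof}
\textbf{(1) Collapsing the neighborhoods.} For each attracting orbit $q$, choose a clopen attracting neighborhood $W_q=\bigsqcup_{z\in q}W_z$ with $z\in W_z$ and $f(W_z)\subset W_{fz}$. These exist and can be taken arbitrarily small. Indeed, if $V$ is a union of small clopen neighborhoods of the points of $q$, then $\bigcap_{t\ge0}f^{-t}V$ is a finite intersection and has this form. The sets $W_z$ are pairwise disjoint, and we arrange that their diameters tend to zero.

Any clopen set cuts only finitely many sets $W_z$, and can be corrected so as to cut none. Therefore collapsing each $W_z$ to a point yields a zero-dimensional compact metrizable factor of $(X,f)$. Its entropy is finite. Apply Theorem~\ref{thm.chain} to this factor and pull the chain back to $X$. We get a chain $(\U_m)$ which separates any two points not lying in a common $W_z$. Each $W_z$ is an element of $\U_m$ for all large $m$.

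\textbf{(2) Partitions of $W_q$.} Fix $q$. Since the diameters of the sets $f^s(W_z)$ tend to zero, there are partitions $\zeta_m$ of $W_q$, refining $\{W_z\}_{z\in q}$ and with mesh tending to zero, such that $f^s(W_z)$ lies in a single element of $\zeta_m$ whenever $2s\ge m$. On $W_q$ put
\[
\D_i=\bigvee\{f^{-s}\zeta_m:\ s\ge0,\ 0\le m\le i+s\}.
\]
The terms with $s\ge i$ are equal to $\{W_z\}_{z\in q}$, so this is a finite partition. The sequence $(\D_i)$ is refining, starts with $\D_0=\{W_z\}_{z\in q}$, and has mesh tending to zero. Moreover
\begin{equation}\label{eq.contract}
\D_i\text{ refines }f^{-1}\D_{i+1}\text{ on }W_q.
\end{equation}

\textbf{(3) Inserting them in the chain.} The compact set $f^{-1}W_q\setminus W_q$ meets no $W_z$, so the chain separates its points. Choose integers $t_0<t_1<\cdots$, depending on $q$, such that:
\begin{itemize}
\item each $W_z$, $z\in q$, is an element of $\U_{t_0}$;
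\item $\U_{t_i}$ refines $f^{-1}\D_{i+1}$ on $f^{-1}W_q\setminus W_q$;
\item $t_{i+1}-t_i\ge|\D_{i+1}|+i$.
\end{itemize}
Define $\V_m$ by modifying $\U_m$ on each $W_q$ for $m>t_0$. Starting from $\D_i$ at depth $t_i$, split one element in two at each step until $\D_{i+1}$ is reached. Then keep $\D_{i+1}$ until depth $t_{i+1}$. For a given $m$ only finitely many $q$ are involved, since their sets $W_z$ are elements of $\U_m$. The partitions $\V_m$ have bounded branching and separate points.

We check that they form a chain. Let $x,y$ lie in one element of $\V_{m+1}$. Then $fx,fy$ lie in one element of $\U_m$. This is also an element of $\V_m$, unless it is some $W_z\subset W_q$ with $t_i<m\le t_{i+1}$. In that case $x$ and $y$ are both in $W_q$ or both outside it. By \eqref{eq.contract} or by the choice of $t_i$, respectively, $fx$ and $fy$ lie in one element of $\D_{i+1}$. Hence they lie in one element of $\V_m$.

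Let $\beta$ be the code of this chain. If $x,y\in W_q$ lie in one element of $\D_i$ but not of $\D_{i+1}$, then $D_\beta(x,y)<t_{i+1}-i$. By \eqref{eq.contract}, $D_\beta(fx,fy)\ge t_{i+1}$. So all points of $W_q$ are flat.
\end{proof}

\subsection{Flattening on a thin set}

\begin{proposition}\label{prop.flat}
For every thin closed set $C$ there is an injective code $\beta$ for which all points of $C$ are flat and
\begin{equation}\label{eq.lip4}
D_\beta(fx,fy)\ge D_\beta(x,y)-4\qquad\text{for all }x,y\in X.
\end{equation}
\end{proposition}

\begin{proof}
Start with the code of Lemma~\ref{lem.sinks}, and write $D$ for its prefix length. The closed set $C'=C\setminus\bigcup_qW_q$ is null for every invariant measure. By Dini's theorem on the space of invariant probability measures, $C'$ has for each $j\ge1$ a clopen neighborhood $A_j$ with $\max_\mu\mu(A_j)<2^{-j}$. Hence there is $T_j$ such that every orbit segment of length $T_j$ visits $A_j$ at most $2^{-j}T_j$ times. The locally constant function
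\[
v_j(x)=T_j-\frac1{T_j}\sum_{0\le t<T_j}\ \sum_{0\le s<t}1_{A_j}(f^sx)
\]
takes values in $[0,T_j]$ and satisfies
\begin{equation}\label{eq.cob}
v_j(fx)-v_j(x)=1_{A_j}(x)-\frac1{T_j}\sum_{0\le t<T_j}1_{A_j}(f^tx)\ge1_{A_j}(x)-2^{-j}.
\end{equation}

Choose integers $n_j$ with $n_{j+1}\ge n_j+T_j$ such that the first $n_j$ digits of $x$ determine $v_j(x)$. Let $\theta_j(n)$ be $0$ for $n\le n_j$, be $1$ for $n\ge n_j+T_j$, and be affine in between. Put
\[
\Psi(x,n)=\sum_j\theta_j(n)v_j(x).
\]
This number depends only on the first $n$ digits of $x$, and $0\le\Psi(x,n+1)-\Psi(x,n)\le1$.

Define $\beta(x)$ by moving digit number $n$ of $x$ to position $n+\lfloor\Psi(x,n)\rfloor$, and filling the other positions with a blank letter. If $D(x,y)=n<\infty$, then $D_\beta(x,y)=n+\lfloor\Psi(x,n)\rfloor$. Write $D(fx,fy)=n+a$, where $a\ge-1$. Then $D_\beta(fx,fy)\ge n+a+\Psi(fx,n)-2$, and \eqref{eq.cob} gives
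\[
D_\beta(fx,fy)-D_\beta(x,y)\ge a-3+\sum_j\theta_j(n)1_{A_j}(x).
\]
This proves \eqref{eq.lip4}. Now let $x,y\to z\in C$. If $z$ lies in some $W_q$, then $a\to\infty$. If $z\in C'$, then each term of the sum is eventually equal to $1$. In both cases $z$ is flat.
\end{proof}

\section{On the embedding problem: proof of Theorem~\ref{thm.main}}\label{sec.proof}

We begin with necessity. A $C^1$ map is Lipschitz on compact sets, which gives (i). A periodic orbit whose multiplier has modulus less than one is attracting, and one whose multiplier has modulus greater than one is repelling. This gives (ii). Condition (iii) comes from the standard fact that a negative exponent produces a sink.

\begin{lemma}
If a Cantor system $(X,f)$ embeds in a $C^1$ map $g$ of $\R$, then $\Fold(f)$ is thin.
\end{lemma}

\begin{proof}
Identify $X$ with its image. Clearly $g'=0$ on $\Fold(f)$. Let $\mu$ be an ergodic measure with $\mu(\Fold(f))>0$. It suffices to show that $\mu$ is carried by an attracting finite orbit.

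For small $\delta>0$, the function $\varphi=\log(|g'|+\delta)$ has negative integral. Choose $r>0$ such that $|g'(v)|\le e^{\varphi(u)}$ whenever $u\in X$ and $|v-u|\le r$. For $\mu$-almost every $u$, the point $u$ is recurrent and $S_n=\sum_{t<n}\varphi(g^tu)\to-\infty$. Put $M=\max_{n\ge0}e^{S_n}$ and $I=[u-r/M,u+r/M]$. By induction on $n$, we have $|(g^n)'|\le e^{S_n}$ on $I$.

For a suitable large return time $n$, the map $g^n$ is thus a contraction of $I$ into itself. Its fixed point attracts $u$, so it is $u$ itself by recurrence. Hence almost every point lies on an attracting finite orbit.
\end{proof}

\subsection{Sufficiency of the conditions}

Assume (i) and (ii). In the first part of the argument, $C$ is any thin closed set and $\beta$ is given by Proposition~\ref{prop.flat}. We write $D=D_\beta$.

By flatness and compactness, there are clopen sets $X=M_0\supset M_1\supset\cdots$ with intersection $C$ such that the following hold for any sufficiently large integers $4\le N_0<N_1<\cdots$:
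\begin{enumerate}
\item[(N1)] the first $N_j$ digits of $\beta(x)$ determine whether $x\in M_i$, for each $i\le j+1$;
\item[(N2)] if $x\in M_j$ and $D(x,y)\ge N_j$, then $D(fx,fy)\ge D(x,y)+j-4$.
\end{enumerate}
Define
\[
\ell(x)=\sup\{j:x\in M_j\},\qquad N(x)=N_{\ell(x)},\qquad k(x)=4-\ell(x),
\]
with $N(x)=\infty$ on $C$. Call a pair $(x,y)$ \textbf{close} if $D(x,y)\ge N(x)$. By (N1), a close pair has $\ell(x)=\ell(y)$, so this relation is symmetric. A close pair with $x\in C$ has $x=y$.

\subsubsection{Making the map affine off the critical set}

We keep the first $N(x)$ digits of $\beta(x)$ and copy the remaining ones from the next point of the orbit:
\begin{equation}\label{eq.gamma}
\gamma(x)_n=\begin{cases}\beta(x)_n& n<N(x),\\ \gamma(fx)_{n-k(x)}& n\ge N(x).\end{cases}
\end{equation}
To compute a digit, apply the second rule until the first one applies. If this never happens, use a fixed letter. With this convention \eqref{eq.gamma} holds for all $x$ and $n$.

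\begin{lemma}\label{lem.affine}
The map $\gamma$ is a code. For $\psi=\psi_\gamma$ there is a $C^1$ map $g\colon\R\to\R$ such that $g\circ\psi=\psi\circ f$ and $g'(\psi x)=b^{k(x)}$, this being $0$ for $x\in C$. Moreover:
\begin{enumerate}[(a)]
\item if $(x,y)$ is close, then $\psi(fx)-\psi(fy)=b^{k(x)}\big(\psi(x)-\psi(y)\big)$;
\item if $\psi(x)=\psi(y)$, then $(f^tx,f^ty)$ is close for every $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq.compare}
D_\gamma(x,y)\ge D(x,y).
\end{equation}
Let $D(x,y)>n$. If $n<N(x)$ and $n<N(y)$, then $\gamma(x)_n=\gamma(y)_n$. Otherwise the pair is close, so the second rule applies to both points with the same value of $k$. By (N2), $D(fx,fy)>n-k(x)$. The two computations therefore proceed in step and give the same digit. This proves \eqref{eq.compare}, and hence the continuity of $\gamma$.

Let $(x,y)$ be close, with $x\notin C$. The first $N(x)$ digits of $\gamma(x)$ and $\gamma(y)$ agree. By (N2) and \eqref{eq.compare}, so do the first $N(x)-k(x)$ digits of $\gamma(fx)$ and $\gamma(fy)$. The remaining digits correspond to each other by \eqref{eq.gamma}. This gives (a).

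If $(x,y)$ is not close, then $D(x,y)$ is smaller than both $N(x)$ and $N(y)$, so
\begin{equation}\label{eq.far}
D_\gamma(x,y)=D(x,y)<\infty.
\end{equation}
Thus $\psi(x)=\psi(y)$ implies that the pair is close, and then $\psi(fx)=\psi(fy)$ by (a). This proves (b). It also shows that $g(\psi x)=\psi(fx)$ and $L(\psi x)=b^{k(x)}$ are well-defined functions on $\psi(X)$. They are continuous because $\psi$ is a quotient map.

It remains to check the hypothesis of Theorem~\ref{thm.whitney}. For close pairs the remainder is zero by (a). Consider a pair which is not close and has $D_\gamma(x,y)\ge N_j$. By \eqref{eq.far} we have $N(x)>D(x,y)\ge N_j$, so $x\in M_j$. Hence $L(\psi x)\le b^{4-j}$. By (N2), \eqref{eq.compare} and \eqref{eq.real},
\[
|\psi(fx)-\psi(fy)|\le b^{5-j}\,|\psi(x)-\psi(y)|.
\]
The remainder is therefore at most $2b^{5-j}|\psi(x)-\psi(y)|$. By \eqref{eq.real}, $j$ can be taken arbitrarily large as $|\psi(x)-\psi(y)|\to0$.
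\end{proof}

\subsubsection{Injectivity}

Assume (iii) as well, and take $C$ from Proposition~\ref{prop.critical}. We show that $\psi$ is injective if the numbers $N_j$ grow fast enough. The compact set $X\setminus M_{j+1}$ contains no fold, so we may require:
\begin{enumerate}
\item[(N3)] if $\ell(x)=j$, $D(x,y)\ge N_j$ and $fx=fy$, then $x=y$.
\end{enumerate}

Call a pair \textbf{$j$-close} if it is close and lies outside $M_j$. This is a closed condition, and it involves only $N_0,\dots,N_{j-1}$. We choose the $N_j$ inductively so that the following holds for every $j$:
\begin{enumerate}
\item[(I$_j$)] if $(f^tx,f^ty)$ is $j$-close for all $t\ge0$, then $x=y$.
\end{enumerate}
The statement (I$_0$) is vacuous, since $M_0=X$. Suppose that $N_0,\dots,N_{j-1}$ have been chosen and that (I$_j$) holds. The points whose forward orbit avoids $M_{j+1}$ form a closed invariant set disjoint from $C$. Let $\epsilon_j\le2^{-j}$ be a constant of positive expansiveness for it. Every sufficiently large $N_j$ satisfies:
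\begin{enumerate}
\item[(N4)] if $T\ge0$, the pairs $(f^tx,f^ty)$ are $j$-close for $0\le t<T$, and $D(f^Tx,f^Ty)\ge N_j$, then $d(x,y)<\epsilon_j$.
\end{enumerate}
Indeed, otherwise take counterexamples for a sequence of values of $N_j$ tending to infinity, and pass to a limit pair $x\ne y$. If the times $T$ are unbounded, this pair contradicts (I$_j$). If they are bounded, we may assume them constant. Then $f^Tx=f^Ty$, which contradicts (N3) at the earlier times.

Fix $N_j$ satisfying (N1)--(N4). To prove (I$_{j+1}$), let all pairs $(f^tx,f^ty)$ be $(j+1)$-close. If the orbit of $x$ eventually avoids $M_j$, then the two orbits eventually coincide by (I$_j$), and $x=y$ by (N3). Otherwise apply (N4) to each pair $(f^tx,f^ty)$, taking for $T$ its first entrance time to $M_j$. We obtain $d(f^tx,f^ty)<\epsilon_j$ for all $t$. Both orbits avoid $M_{j+1}$, so $x=y$. This completes the induction.

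Now let $\psi(x)=\psi(y)$. By Lemma~\ref{lem.affine}(b), all pairs $(f^tx,f^ty)$ are close. If the orbit of $x$ avoids some $M_j$, then $x=y$ by (I$_j$). If it meets every $M_j$, then (N4) gives $d(x,y)<2^{-j}$ for every $j$. So $\psi$ is injective.

\subsubsection{Absence of neutral points}

Let $z\in X$ have period $n$. If its orbit meets $C$, its multiplier is $0$. Otherwise, by Lemma~\ref{lem.affine}(a), the restriction of $g^n$ to $\psi(X)$ is affine near $\psi(z)$, with positive slope equal to the multiplier. If this slope were $1$, all points of $X$ near $z$ would have period at most $n$. This is impossible, since there are finitely many such points and $z$ is not isolated. Theorem~\ref{thm.main} is proved.

\subsection{Embedding in the plane}

\begin{proof}[Proof of Theorem~\ref{thm.plane}]
Finite entropy is necessary, as shown in the proof of Theorem~\ref{thm.lip}. Assume it, and take $C$ from Lemma~\ref{lem.transversal}. There are no repelling orbits, so $C$ meets every nonempty closed invariant set. By compactness, every orbit enters $M_j$ within some fixed number $T_j$ of steps.

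Choose $N_j$ satisfying (N1) and (N2), and so large that $D(x,y)\ge N_j$ implies $d(f^tx,f^ty)<2^{-j}$ for $0\le t\le T_j$. Take $\psi$ and $g$ from Lemma~\ref{lem.affine}. By part (b) of that lemma, $\psi(x)=\psi(y)$ implies $d(f^{T_j}x,f^{T_j}y)<2^{-j}$ for all $j$. So for every clopen set $U$ there is $T\ge1$ such that $1_U\circ f^T$ is constant on the fibers of $\psi$.

Enumerate the clopen sets $U$, and concatenate the corresponding lists
\[
1_U\circ f^{T-1},\ \dots,\ 1_U\circ f,\ 1_U
\]
into one sequence $e_1,e_2,\dots$. For each $i$, either $e_i\circ f=e_{i-1}$, or there is $\delta_i>0$ such that $e_i(fx)\neq e_i(fy)$ implies $|\psi(x)-\psi(y)|\ge\delta_i$. In the first case put $\delta_i=1$. Define
\[
\alpha_0=1,\qquad \alpha_i=\frac{\min(\delta_i,\alpha_{i-1})}{4i},\qquad \vartheta=\sum_{i\ge1}\alpha_ie_i .
\]
If $i$ is the first index at which two points differ, their values of $\vartheta$ differ by an amount between $\alpha_i/2$ and $2\alpha_i$. In particular $\vartheta$ is injective.

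Let $i$ be the first index with $e_i(fx)\ne e_i(fy)$. Then $|\vartheta(fx)-\vartheta(fy)|\le2\alpha_i$, whereas
\[
\max\big(|\psi(x)-\psi(y)|,\,|\vartheta(x)-\vartheta(y)|\big)\ge\min(\delta_i,\alpha_{i-1}/2)\ge2i\alpha_i.
\]
The index $i$ tends to infinity uniformly as $d(x,y)\to0$. Theorem~\ref{thm.whitney}, with $L=0$, gives a $C^1$ function $G$ on $\R^2$ with $G(\psi x,\vartheta x)=\vartheta(fx)$. Thus $(\psi,\vartheta)$ embeds $(X,f)$ in the map $(u,v)\mapsto(g(u),G(u,v))$.
\end{proof}

\subsection{Optimality of the regularity}

The following fact is a consequence of \cite{LW}. We include the classical argument by a generating partition, in the spirit of \cite{Le}.

\begin{proposition}\label{prop.holder}
If a Cantor homeomorphism embeds in a map $g$ of $\R$ whose derivative is locally $\alpha$-H\"older for some $\alpha>0$, then its entropy is zero.
\end{proposition}

\begin{proof}
Identify $X$ with its image, and suppose that an ergodic measure $\mu$ on $X$ has positive entropy. Ruelle's inequality \cite{Ru1} states that this entropy is at most $\max(\lambda,0)$, where $\lambda=\int\log|g'|\,d\mu$. So $\lambda>0$ and $\log|g'|$ is integrable.

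By the H\"older condition, each set $\{u\in X:e^{-n-1}<|g'(u)|\le e^{-n}\}$, $n\in\mathbb Z$, can be cut into $O(e^{|n|/\alpha})$ Borel pieces with the following property: $|g'(w)|\ge e^{-\lambda/2}|g'(u)|$ for $u$ in a piece and $w$ in its convex hull. Since $\log|g'|$ is integrable, these pieces form a countable partition $\xi$ of finite entropy.

If $v$ has the same forward $\xi$-itinerary as a typical point $u$, then
\[
|g^tu-g^tv|\ge|u-v|\,e^{-t\lambda/2}\,|(g^t)'(u)|.
\]
The right-hand side is unbounded unless $v=u$. So $\xi$ is a one-sided generator of finite entropy. As $g$ is invertible on $X$, we get $h_\mu=H_\mu\big(\xi\mid\bigvee_{t\ge1}g^{-t}\xi\big)=0$, a contradiction.
\end{proof}

\end{document}
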